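\documentclass[10pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\reg}{reg}

\title{A 2.3-approximation algorithm for the\\ discounted-reward traveling salesman problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Consider a traveler who starts at the root of an edge-weighted graph and collects a prize on the first visit to each vertex, while all prizes decay exponentially at a common rate. The discounted-reward traveling salesman problem asks for a walk that collects as much as possible. It arises in robot planning and in the search for survivors of a disaster. The best approximation ratio known for it has been about $5.18$, far from the ratio $2+\varepsilon$ for its counterpart with a hard time limit, the orienteering problem. We close most of this gap. For every $\varepsilon>0$, we give a deterministic polynomial-time algorithm with ratio $2+e^{-2\pi/\sqrt{27}}+\varepsilon$, which is less than $2.3$ for small~$\varepsilon$. The algorithm rounds a linear program by joining walks that imitate consecutive pieces of an optimal solution, and it takes a shortcut into each of these walks.
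\end{abstract}

\section{Introduction}
In many routing tasks, a visit is worth less the later it takes place. A rescue team finds fewer survivors at a collapsed building with every hour that passes \citep{farbstein2018}. A delivery robot that can break down at any moment should value each package by the probability that it still works when it reaches the destination \citep{blum2007}. Both situations can be described by a graph whose edge lengths are travel times and whose vertices carry prizes that shrink by a fixed factor per unit of time. The \emph{discounted-reward traveling salesman problem} (discounted-reward TSP) is to find a walk from a given root that maximizes the total prize collected. This is also the usual discounted objective for a deterministic Markov decision process, except that each reward can be earned only once.

\citet{blum2007} introduced the problem and studied it together with the \emph{orienteering problem}, in which prizes keep their full value up to a common deadline and then vanish. They obtained constant-factor approximation algorithms for both, using a $(2+\varepsilon)$-approximation for the minimum-excess path problem as a subroutine. The ratio for orienteering was later brought down to $2+\varepsilon$ \citep{chekuri2012}, so that it matches the ratio of this subroutine. For the discounted-reward TSP, the original ratio of about $6.75$ was lowered to about $5.18$ by \citet{farbstein2018}, and we know of no later improvement. This leaves the question of whether discounting really costs more than a further factor of two.

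\paragraph{Contribution and main findings.}
We show that it does not. Our main result (Corollary~\ref{cor:main}) is a deterministic polynomial-time algorithm whose approximation ratio is arbitrarily close to
\[
2+e^{-2\pi/\sqrt{27}} = 2.2984\ldots
\]
It therefore collects more than $43\%$ of the optimal reward, where the previous guarantee was $19.29\%$.

The algorithm is built on the \emph{regret} of a walk, which is its length minus the distance between its endpoints. Apart from a negligible tail, an optimal walk has bounded regret. We guess a constant number of positions on this walk, called anchors, such that the regret measured from any anchor changes little between two consecutive later anchors. A linear program assigns the vertices fractionally to the pieces between the anchors. For any two anchors, it then provides a random walk that visits the vertices assigned between them and that has, on average, at most twice the regret of the optimal walk between these anchors.

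Doubling the regret can reduce an exponentially discounted reward by much more than a factor two, and the main step is to avoid this. We enter each walk by a shortcut to a random position, and we choose the next anchor according to an exponentially distributed threshold on the regret. The two distributions fit together exactly: a vertex that is assigned to a single piece yields half of its value in the linear program, wherever that piece lies. An additional loss arises only when a vertex is split over several pieces. We bound this loss by a quadratic inequality, which is the source of the term $e^{-2\pi/\sqrt{27}}$.

\paragraph{Related work.}
The two earlier papers on approximating the discounted-reward TSP are those of \citet{blum2007} and \citet{farbstein2018}. Their algorithms collect fractions $0.1481-\varepsilon$ and $0.1929-\varepsilon$ of the optimum, respectively. From the former paper we take the use of regret, which is called excess there, and the observation that the part of an optimal walk with large regret earns little (Lemma~\ref{lem:truncate}). \citet{zahavy2018} analyze simple local policies for the problem in the context of reinforcement learning.

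For orienteering, \citet{blum2007} proved a ratio of $4$, which \citet{bansal2004} improved to $3$ and \citet{chekuri2012} to $2+\varepsilon$. If every vertex has its own deadline, then \citet{bansal2004} give a logarithmic ratio, and \citet{friggstad2021} give a constant ratio in time $n^{O(\log(n\Delta))}$ for integer distances of at most~$\Delta$. The latter algorithm guesses the vertices of an optimal path at which the regret passes certain thresholds, and our anchors are a variant of this idea.

Our linear program builds on the relaxation for orienteering of \citet{friggstad2017}. They decompose a flow by the arborescence packing theorem of \citet{bangjensen1995}, in the algorithmic form of \citet{post2015}, and turn the arborescences into walks with twice the regret. We use this step unchanged in Section~\ref{sec:walks}. Our shortcut weights in Section~\ref{sec:shortcuts} are a discounted analogue of a lemma of \citet{friggstad2014} that splits a path into few paths of small regret. Finally, joining tours whose sizes are determined by a random threshold is a familiar device for the minimum latency problem \citep{goemans1998,chaudhuri2003}.

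\paragraph{Overview.}
Section~\ref{sec:problem} defines the problem. Section~\ref{sec:lp} introduces the anchors and the linear program, and Section~\ref{sec:approx} presents the algorithm and proves its guarantee. Section~\ref{sec:discussion} comments on the remaining gap.

\section{Problem statement}\label{sec:problem}
An instance consists of a connected undirected graph $G=(V,E)$ with $n$ vertices, a root $r\in V$, a length $\lambda_e>0$ for each edge $e$, a prize $w_v\geq0$ for each vertex $v$, and a discount factor $\gamma\in(0,1)$. All numbers are rational. For a walk $W$ and a vertex $v$, the \emph{arrival time} $\tau_W(v)$ is the length of $W$ up to its first visit to $v$, and it is infinite if $W$ does not visit~$v$. A walk from $r$ earns $\sum_v w_v\gamma^{\tau_W(v)}$. We multiply all lengths by $\ln(1/\gamma)$, so that this \emph{reward} becomes
\begin{equation}\label{eq:reward}
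R(W)=\sum_{v\in V}w_v\,e^{-\tau_W(v)}.
\end{equation}
The \emph{discounted-reward TSP} is to find a walk from $r$ of maximum reward $R^\star$. The problem is NP-hard: with equal lengths and equal positive prizes, the optimal walk reveals whether a Hamiltonian path starts at~$r$. An \emph{$\alpha$-approximation algorithm} runs in polynomial time and returns a walk with reward at least $R^\star/\alpha$.

Let $d(u,v)$ denote the shortest-path distance between $u$ and $v$. We may assume that an optimal walk joins the vertices with a positive prize by shortest paths, in the order of their first visits. It then consists of fewer than $n$ shortest paths.

The \emph{regret} $\reg(W)$ of a walk $W$ from $u$ to $v$ is its length minus $d(u,v)$. Regret is non-negative. By the triangle inequality, the regret of a concatenation of two walks is at least the sum of their regrets. In particular, extending a walk at either end never decreases its regret.

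\section{Linear programming relaxation}\label{sec:lp}
We first reduce to graphs whose edges are short and of equal length (Section~\ref{sec:uniform}). We then place anchors on a near-optimal walk (Section~\ref{sec:anchors}), formulate a linear program for given anchors (Section~\ref{sec:formulation}), and convert its flows into walks (Section~\ref{sec:walks}).

Throughout, $1/\varepsilon\geq10$ is a fixed integer, and we use the constants
\[
L=\lceil\ln(1/\varepsilon)\rceil,\qquad \delta=\varepsilon\,3^{-L},\qquad M=2L/\delta .
\]
Note that $e^{-L}\leq\varepsilon$ and $\delta\leq\varepsilon e^{-L}$, and that $M$ is an integer.

\subsection{Uniform instances}\label{sec:uniform}
Call an instance \emph{uniform} if all edges have the same length $\eta=\ln(1+1/N)$ for an integer $N\geq4/\delta$. In such an instance $\eta\leq\delta/4$, and all rewards are rational.

\begin{proposition}\label{prop:uniform}
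An $\alpha$-approximation algorithm for uniform instances yields an $\alpha/(1-3\varepsilon)$-approximation algorithm for all instances.
\end{proposition}
\begin{proof}
Suppose first that $w_r>0$. Take an integer $H\geq\ln\bigl(\sum_v w_v/(\varepsilon w_r)\bigr)$ that is polynomially bounded in the input size. The vertices that an optimal walk reaches after time $H$ contribute at most $\varepsilon w_r\leq\varepsilon R^\star$ to its reward.

Let $N=\lceil4n/\delta\rceil$ and $\eta=\ln(1+1/N)$, so that $1/(2N)\leq\eta\leq\delta/(4n)$. For every two distinct vertices $u,v$, compute an integer $m_{uv}$ with
\[
d(u,v)\leq m_{uv}\,\eta\leq d(u,v)+2\eta .
\]
Starting from the vertex set $V$, join $u$ and $v$ by a new path of $m_{uv}$ edges of length $\eta$ whenever $m_{uv}\leq2NH+2$. This includes all pairs with $d(u,v)\leq H$. Give the new vertices prize zero and keep the component of~$r$. The result is a uniform instance of polynomial size.

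The vertices with a positive prize that the optimal walk reaches by time $H$ can be visited in the same order in the new graph, each with a delay of at most $2n\eta\leq\varepsilon$. The new optimum is thus at least $e^{-\varepsilon}(1-\varepsilon)R^\star\geq(1-2\varepsilon)R^\star$. Conversely, given a walk in the new graph, we can visit its original vertices in the same order along shortest paths of $G$ and reach none of them later. This gives the ratio $\alpha/(1-2\varepsilon)$ if $w_r>0$.

In general, we may assume that some prize is positive. We try each vertex $r'$ with $w_{r'}>0$ as the root and put a shortest path from $r$ to $r'$ in front of the resulting walk. This candidate earns at least $e^{-d(r,r')}$ times the reward obtained in the uniform instance for~$r'$. If $r'$ is the first vertex with a positive prize on an optimal walk, then $R^\star$ is at most $e^{-d(r,r')}$ times the optimum for root $r'$, and so this lower bound is at least $(1-2\varepsilon)R^\star/\alpha$. By approximating the logarithms of the lower bounds, we select in polynomial time a candidate whose bound is at least $1-\varepsilon$ times the largest one.
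\end{proof}

From now on the instance is uniform, and $G$, $n$, $d$, and $R^\star$ refer to this instance.

\subsection{Anchors}\label{sec:anchors}
The following lemma, which goes back to \citet{blum2007}, lets us restrict attention to bounded regret.

\begin{lemma}\label{lem:truncate}
There is a walk $W^\circ$ from $r$ with at most $n^2$ edges such that $\reg(W^\circ)\leq L$ and $R(W^\circ)\geq(1-\varepsilon)R^\star$.
\end{lemma}
\begin{proof}
Take an optimal walk $(u_0,\ldots,u_m)$ with $m\leq n^2$. If its regret is at most $L$, we are done. Otherwise, let $h$ be the first index for which $(u_0,\ldots,u_h)$ has regret greater than~$L$. Replacing this initial part by a shortest path brings forward, by more than $L$, every first visit that takes place at position $h$ or later. Since the new walk earns at most $R^\star$, these visits contribute at most $e^{-L}R^\star\leq\varepsilon R^\star$ to the optimal walk. Hence $W^\circ=(u_0,\ldots,u_{h-1})$ has the required properties.
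\end{proof}

An \emph{anchor sequence} consists of pairs $(s_0,t_0),\ldots,(s_K,t_K)$, with $K\geq1$, of vertices $s_k$ and times $t_k\in\{0,\eta,\ldots,n^2\eta\}$. We require that $(s_0,t_0)=(r,0)$ and that $t_{k+1}-t_k\geq d(s_k,s_{k+1})$ for all $k<K$. The sequence \emph{lies on} a walk if the walk has length $t_K$ and is at $s_k$ at time $t_k$ for each~$k$. For $i\leq j$, define
\[
\omega_{ij}=t_j-t_i-d(s_i,s_j),
\]
which is the regret of any such walk between anchors $i$ and~$j$. For every anchor sequence, the triangle inequality gives
\begin{equation}\label{eq:super}
\omega_{ij}\geq0\qquad\text{and}\qquad\omega_{ik}\geq\omega_{ij}+\omega_{jk}\qquad\text{for }i\leq j\leq k.
\end{equation}
We call the sequence \emph{fine} if
\begin{equation}\label{eq:fine}
\omega_{0K}\leq L\qquad\text{and}\qquad\omega_{i,k+1}\leq\omega_{ik}+\delta\qquad\text{for }0\leq i\leq k<K.
\end{equation}
The second condition concerns the regret from every earlier anchor, so each new anchor may force us to add others. The next lemma shows that this process stops after a constant number of steps.

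\begin{lemma}\label{lem:anchors}
A fine anchor sequence with $K\leq(M+1)^M$ lies on $W^\circ$.
\end{lemma}
\begin{proof}
If $W^\circ$ has no edges, take $K=1$ and $(s_1,t_1)=(r,0)$. Otherwise, let $T$ be its length. For multiples $t\leq t'$ of $\eta$ in $[0,T]$, let $\omega(t,t')$ be the regret of the part of $W^\circ$ between these times. This value is at most $L$ and non-decreasing in~$t'$, and one more edge increases it by at most $2\eta\leq\delta/2$.

Suppose that $t_0,\ldots,t_k$ have been chosen and that $t_k<T$. Let $t_{k+1}$ be the first multiple $t$ of $\eta$ in $(t_k,T]$ such that
\[
\omega(t_i,t)\geq\omega(t_i,t_k)+\delta/2\qquad\text{for some }i\leq k,
\]
and call one such index $i$ the \emph{parent} of $k+1$. If there is no such time, let $t_{k+1}=T$. We stop on reaching $T$, and we let $s_k$ be the position of $W^\circ$ at time~$t_k$. Between $t_k$ and $t_{k+1}-\eta$, each function $\omega(t_i,\cdot)$ with $i\leq k$ grows by less than $\delta/2$. The sequence is therefore fine.

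The parent relation defines a tree with root $0$ that contains all indices except possibly~$K$. An index $i$ has at most $M$ children, since each child $k+1$ gives a different interval $[t_k,t_{k+1}]$ on which $\omega(t_i,\cdot)$ grows by at least $\delta/2=L/M$. Moreover, $\omega_{ij}\geq L/M$ for every child $j$ of $i$, so the tree has depth at most $M$ by~\eqref{eq:super}. It thus has at most $\sum_{h=0}^M M^h\leq(M+1)^M$ nodes, which proves the bound on~$K$.
\end{proof}

\subsection{Linear program for given anchors}\label{sec:formulation}
Fix an anchor sequence, and let \emph{piece} $k\in\{0,\ldots,K-1\}$ be the time interval $[t_k,t_{k+1}]$. Define
\[
\sigma_k(v)=t_k+d(s_k,v),
\]
the earliest time at which vertex $v$ can be reached from anchor~$k$. We say that $v$ is \emph{admissible} for piece $k$ if $\sigma_k(v)+d(v,s_{k+1})\leq t_{k+1}$. For $i\leq k$, we have
\begin{align}
\sigma_k(v)-\sigma_i(v)&\geq\omega_{ik}&&\text{for every vertex $v$,}\label{eq:lower}\\
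\sigma_k(v)-\sigma_i(v)&\leq\omega_{i,k+1}&&\text{if $v$ is admissible for piece $k$.}\label{eq:upper}
\end{align}
The first inequality follows from $d(s_i,v)\leq d(s_i,s_k)+d(s_k,v)$, and the second from admissibility and $d(s_i,s_{k+1})\leq d(s_i,v)+d(v,s_{k+1})$.

Let $A$ contain both orientations of each edge, and let $A^+(S)$ and $A^-(S)$ denote the arcs that leave and enter a vertex set~$S$. For a vector $x$ on the arcs, $x(A')$ is the sum of its entries over $A'\subseteq A$. The variable $y_{vk}$ indicates that $v$ is collected during piece~$k$. For each pair $0\leq i<j\leq K$, the variable $x^{ij}_a$ counts how often arc $a$ is used between anchors $i$ and~$j$. We write $\mathbf1[\cdot]$ for the indicator of a condition and consider the following linear program~[LP].
\begin{align}
\max\quad&\sum_{v\in V}\sum_{k=0}^{K-1}w_v\,e^{-\sigma_k(v)}\,y_{vk}\label{eq:obj}\\
\text{s.t.}\quad&\sum_{k=0}^{K-1}y_{vk}\leq1&&\forall\,v\label{eq:once}\\
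&y_{vk}=0&&\forall\,k,\ v\text{ not admissible for }k\label{eq:adm}\\
&x^{ij}(A^+(v))-x^{ij}(A^-(v))=\mathbf1[v=s_i]-\mathbf1[v=s_j]&&\forall\,i<j,\ v\label{eq:flow}\\
&\eta\,x^{ij}(A)\leq t_j-t_i&&\forall\,i<j\label{eq:length}\\
&x^{ij}(A^-(S))\geq\sum_{k=i}^{j-1}y_{vk}&&\forall\,i<j,\ v\in S\subseteq V\setminus\{s_i\}\label{eq:cut}\\
&x,y\geq0.\nonumber
\end{align}

The program is feasible, as we can take $y=0$ and send each flow along a shortest path. After dividing Constraints~\eqref{eq:length} by $\eta$, all coefficients are rational numbers of polynomial size. Since Constraints~\eqref{eq:cut} can be separated by minimum cut computations, [LP] can be solved in polynomial time.

\begin{proposition}\label{prop:relax}
If the anchor sequence lies on $W^\circ$, then the optimal value of \textup{[LP]} is at least $(1-\varepsilon)R^\star$.
\end{proposition}
\begin{proof}
For each vertex $v$ on $W^\circ$, choose one piece $k$ that contains $\tau_{W^\circ}(v)$ and set $y_{vk}=1$. Set all other $y$-variables to zero. Then $v$ is admissible for this piece, and $\sigma_k(v)\leq\tau_{W^\circ}(v)$. Let $x^{ij}$ count the arcs used by $W^\circ$ between times $t_i$ and~$t_j$. Constraints~\eqref{eq:once}--\eqref{eq:length} clearly hold. If the right-hand side of~\eqref{eq:cut} equals one, then this part of the walk starts outside $S$ and visits $v$, so it enters~$S$. The solution is thus feasible, and its value is at least $R(W^\circ)\geq(1-\varepsilon)R^\star$.
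\end{proof}

\subsection{From flows to walks}\label{sec:walks}
We use the arborescence packing theorem in the form given by \citet[Theorem~2.3 of the full version]{friggstad2017}, with total weight one. The arborescences need not be spanning.

\begin{theorem}[\citealp{bangjensen1995,post2015}]\label{th:packing}
Let $(V,A)$ be a directed graph and $s\in V$. Let $x\in\mathbb Q_{\geq0}^A$ satisfy $x(A^-(v))\geq x(A^+(v))$ for all $v\neq s$. One can compute in polynomial time a list of out-arborescences rooted at $s$, together with a probability distribution on this list, such that a random arborescence contains each arc $a$ with probability at most $x_a$ and each vertex $v\neq s$ with probability
\[
\min\bigl\{1,\ \min\{x(A^-(S))\colon v\in S\subseteq V\setminus\{s\}\}\bigr\}.
\]
\end{theorem}

As in \citet{friggstad2017}, doubling the edges outside one path turns these arborescences into walks.

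\begin{corollary}\label{cor:walks}
Given a feasible solution to \textup{[LP]} and indices $i<j$, one can compute in polynomial time a set $\mathcal P_{ij}$ of walks from $s_i$ to $s_j$ and a distribution on this set such that a random walk $P$ satisfies
\[
\mathbb E[\reg(P)]\leq2\omega_{ij}\qquad\text{and}\qquad\Pr[P\text{ visits }v]\geq\sum_{k=i}^{j-1}y_{vk}\quad\text{for all }v\in V.
\]
\end{corollary}
\begin{proof}
By~\eqref{eq:flow}, we can apply Theorem~\ref{th:packing} to $x^{ij}$ and $s=s_i$. The random arborescence always contains $s_j$: if $s_j\neq s_i$, then at least one unit of flow enters every set that contains $s_j$ but not~$s_i$. By \eqref{eq:once} and~\eqref{eq:cut}, it contains each vertex with at least the stated probability, and by~\eqref{eq:length} its expected length is at most $t_j-t_i$.

View the arborescence as an undirected tree. Let $P$ be a walk from $s_i$ to $s_j$ that uses the tree path between these vertices once and all other tree edges twice. This walk visits every vertex of the tree. Its length is at most twice that of the tree minus $d(s_i,s_j)$, so that $\mathbb E[\reg(P)]\leq2(t_j-t_i)-2d(s_i,s_j)=2\omega_{ij}$.
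\end{proof}

\section{Approximation algorithm}\label{sec:approx}
Corollary~\ref{cor:walks} controls which vertices a walk visits, but not the order of the visits. Section~\ref{sec:shortcuts} shows that suitably weighted shortcuts make this order irrelevant, at a price that is linear in the regret. Section~\ref{sec:algorithm} then joins the shortened walks and derives the approximation ratio.

\subsection{Shortcuts}\label{sec:shortcuts}
For a walk $P=(u_0,\ldots,u_m)$ and an index $h\in\{0,\ldots,m\}$, the \emph{shortcut} $P^{(h)}$ follows a fixed shortest path from $u_0$ to $u_h$ and then continues along $(u_h,\ldots,u_m)$. If $Q$ is a walk that starts at $u_m$, then $P^{(h)}Q$ denotes the concatenation.

\begin{proposition}\label{prop:shortcut}
For every walk $P=(u_0,\ldots,u_m)$, there are weights $\nu_0,\ldots,\nu_m\geq0$ with $\sum_h\nu_h\leq1+\reg(P)$ that have the following property. For every walk $Q$ from $u_m$ and every vertex $v$,
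\[
\sum_{h=0}^m\nu_h\,e^{-\tau_{P^{(h)}Q}(v)}\ \geq\
\begin{cases}
e^{-d(u_0,v)}&\text{if $P$ visits $v$,}\\
e^{-d(u_0,u_m)}\,e^{-\tau_Q(v)}&\text{otherwise.}
\end{cases}
\]
\end{proposition}
\begin{proof}
Let $f_h$ be the regret of $(u_0,\ldots,u_h)$, so that $0=f_0\leq\cdots\leq f_m=\reg(P)$. Set $\nu_0=1$ and $\nu_h=1-e^{-(f_h-f_{h-1})}$ for $h\geq1$. Since $\nu_h\leq f_h-f_{h-1}$ for $h\geq1$, the total weight is at most $1+\reg(P)$. Moreover, $\nu_he^{f_h}=e^{f_h}-e^{f_{h-1}}$ for $h\geq1$, and hence $\sum_{h=0}^{q}\nu_he^{f_h}=e^{f_q}$ for each index~$q$.

For $h\leq q$, the shortcut $P^{(h)}$ is at $u_q$ at time $d(u_0,u_q)+f_q-f_h$. These times satisfy
\[
\sum_{h=0}^{q}\nu_h\,e^{-(d(u_0,u_q)+f_q-f_h)}=e^{-d(u_0,u_q)}.
\]
If $v=u_q$ for some $q$, this identity gives the first bound. The second bound follows from the identity for $q=m$, because $v$ is reached at most $\tau_Q(v)$ time units after the end of~$P^{(h)}$.
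\end{proof}

In words, the weighted shortcuts act as though each vertex of $P$, and also the start of $Q$, were reached along a shortest path.

\subsection{Algorithm for the discounted-reward TSP}\label{sec:algorithm}
Our \emph{shortcut algorithm} handles a uniform instance in the following way.
\begin{enumerate}
\item For each anchor sequence with $K\leq(M+1)^M$, do
\begin{enumerate}
\item compute an optimal solution to [LP]
\item for all $i<j$, compute the set $\mathcal P_{ij}$ of Corollary~\ref{cor:walks}
\item let $\mathcal W_K$ consist of the walk without edges at $s_K$
\item for $i=K-1,\ldots,0$, let $\mathcal W_i$ consist of all walks $P^{(h)}Q$ such that $P^{(h)}$ is a shortcut of some $P\in\mathcal P_{ij}$ and $Q\in\mathcal W_j$, for some $j>i$.
\end{enumerate}
\item Return a walk of maximum reward among all the sets $\mathcal W_0$.
\end{enumerate}

Because $K$ is bounded by a constant, there are polynomially many anchor sequences and each set $\mathcal W_i$ has polynomial size. The algorithm is thus deterministic and runs in polynomial time. Randomness appears only in its analysis, for which we define
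\[
\rho=\frac{1}{1+2e^{2\pi/\sqrt{27}}}=0.1298\ldots
\]

\begin{theorem}\label{th:rounding}
For every fine anchor sequence, the set $\mathcal W_0$ contains a walk whose reward is at least $(1-\rho-2\varepsilon)/2$ times the optimal value of \textup{[LP]}.
\end{theorem}
\begin{proof}
We construct a probability distribution $\mu_i$ on each set $\mathcal W_i$ and bound the expected reward under $\mu_0$ separately for each vertex. The argument has three parts. Lemma~\ref{lem:recursion} derives a recursion for the expected discount of a vertex. Lemma~\ref{lem:induction} solves this recursion and obtains half of the value in [LP], up to a quadratic term that arises when the vertex is split over several pieces. Lemma~\ref{lem:quadratic} bounds this term.

The distributions are defined by backward induction, and $\mu_K$ is the only distribution on $\mathcal W_K$. Let $i<K$. For a \emph{threshold} $b>0$, let $j_i(b)$ be the first index $j>i$ with $\omega_{ij}\geq b$, and let $j_i(b)=K$ if $b>\omega_{iK}$. Since $\omega_{ii}=0$, conditions \eqref{eq:super} and~\eqref{eq:fine} imply for all $b>0$ and $i\leq k<K$ that
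\begin{equation}\label{eq:threshold}
\omega_{i,j_i(b)}\leq b+\delta,\qquad\text{and}\qquad k<j_i(b)\iff\omega_{ik}<b.
\end{equation}
For $j>i$, put
\[
m_{ij}=\frac1{1+\delta}\int_0^\infty e^{-2b}\,\mathbf1[j_i(b)=j]\,db.
\]
For each $j>i$, each $P\in\mathcal P_{ij}$, each shortcut $P^{(h)}$, and each $Q\in\mathcal W_j$, we give the walk $P^{(h)}Q$ the mass
\[
m_{ij}\cdot\Pr[P]\cdot\nu_h(P)\cdot\mu_j(Q).
\]
Here $\Pr[P]$ comes from Corollary~\ref{cor:walks} and $\nu_h(P)$ from Proposition~\ref{prop:shortcut}, and masses are added if a walk arises more than once. By these two results and~\eqref{eq:threshold}, the total mass is at most
\[
\sum_{j>i}m_{ij}(1+2\omega_{ij})\leq\frac1{1+\delta}\int_0^\infty e^{-2b}(1+2b+2\delta)\,db=1.
\]
We obtain $\mu_i$ by placing any remaining mass on an arbitrary walk in~$\mathcal W_i$.

Now fix a vertex $v$ and abbreviate
\[
y_k=y_{vk},\qquad p_k=e^{-\sigma_k(v)},\qquad\Phi_i=\mathbb E_{W\sim\mu_i}\bigl[e^{-t_i-\tau_W(v)}\bigr].
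\]
Thus $\Phi_i$ is the expected discount of $v$ if a random walk from $\mu_i$ is started at time~$t_i$. We have $0\leq\Phi_i\leq p_i$, and $p_0\geq p_1\geq\cdots\geq p_K>0$ by~\eqref{eq:lower}. Finally, let
\[
Y_i(b)=\sum_{k=i}^{j_i(b)-1}y_k ,
\]
which lies in $[0,1]$ by~\eqref{eq:once}.

\begin{lemma}\label{lem:recursion}
For every $i<K$,
\[
(1+\delta)\,\Phi_i\geq p_i\int_0^\infty e^{-2b}\,Y_i(b)\,db+\int_0^{\omega_{iK}}e^{-b}\,\bigl(1-Y_i(b)\bigr)\,\Phi_{j_i(b)}\,db.
\]
\end{lemma}
\begin{proof}
For $j>i$, let $q_j$ be the probability that the random walk in $\mathcal P_{ij}$ visits~$v$. We apply Proposition~\ref{prop:shortcut} to each pair $P\in\mathcal P_{ij}$ and $Q\in\mathcal W_j$, multiply by $e^{-t_i}$, and take expectations. Since $e^{-t_i-d(s_i,s_j)}=e^{\omega_{ij}}e^{-t_j}$, this gives
\[
\Phi_i\geq\sum_{j>i}m_{ij}\bigl(q_j\,p_i+(1-q_j)\,e^{\omega_{ij}}\Phi_j\bigr).
\]
By~\eqref{eq:lower}, we have $e^{\omega_{ij}}\Phi_j\leq e^{\omega_{ij}}p_j\leq p_i$. The right-hand side is therefore non-decreasing in $q_j$, and we may replace $q_j$ by its lower bound $\sum_{k=i}^{j-1}y_k$ from Corollary~\ref{cor:walks}. Now insert the definition of~$m_{ij}$. For $b\leq\omega_{iK}$ we use $\omega_{i,j_i(b)}\geq b$, and for $b>\omega_{iK}$ we omit the non-negative term that contains $\Phi_{j_i(b)}$.
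\end{proof}

To see why the density $e^{-2b}$ is the right one, ignore $\delta$ and suppose that $v$ is assigned entirely to one piece, at regret $b$ from anchor~$i$. The first integral then yields a fraction $e^{-b}/2$ of its value in [LP]. If each later anchor yields one half, then the second integral adds a fraction $(1-e^{-b})/2$, and the total is again one half. The next lemma extends this calculation to fractional assignments.

\begin{lemma}\label{lem:induction}
For every $i\leq K$,
\[
\Phi_i\geq\frac12\sum_{k=i}^{K-1}y_kp_k\,c_{ik},\qquad\text{where}\qquad c_{ik}=1-2\varepsilon-\sum_{l=i}^{k-1}y_l\Bigl(1-\frac{p_k}{p_l}\Bigr).
\]
\end{lemma}
\begin{proof}
We use backward induction. The claim is trivial for $i=K$. Let $i<K$ and write $b_k=\omega_{ik}$, so that $0=b_i\leq\cdots\leq b_K\leq L$. We bound the two terms of Lemma~\ref{lem:recursion} in turn.

By~\eqref{eq:threshold}, the variable $y_k$ appears in $Y_i(b)$ exactly when $b>b_k$. As $p_ie^{-b_k}\geq p_k$ by~\eqref{eq:lower}, the first term satisfies
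\begin{equation}\label{eq:first}
p_i\int_0^\infty e^{-2b}\,Y_i(b)\,db=\frac12\sum_{k=i}^{K-1}y_k\,p_i\,e^{-2b_k}\geq\frac12\sum_{k=i}^{K-1}y_kp_k\,e^{-b_k}.
\end{equation}

For the second term, take $b\in(0,b_K]$ and $j=j_i(b)$. We have $0\leq Y_i(b)\leq1$ and $c_{jk}\leq1$, so the induction hypothesis gives
\[
\bigl(1-Y_i(b)\bigr)\Phi_j\geq\frac12\sum_{k=j}^{K-1}y_kp_k\bigl(c_{jk}-Y_i(b)\bigr)
=\frac12\sum_{k=j}^{K-1}y_kp_k\Bigl(1-2\varepsilon-\sum_{l=i}^{k-1}y_l\,\chi_{lk}(b)\Bigr),
\]
where $\chi_{lk}(b)=1$ if $b>b_l$ and $\chi_{lk}(b)=1-p_k/p_l$ if $b\leq b_l$. An index $k$ occurs in this sum exactly when $b\leq b_k$. The second term is thus at least
\begin{equation}\label{eq:second}
\frac12\sum_{k=i}^{K-1}y_kp_k\Bigl((1-2\varepsilon)(1-e^{-b_k})-\sum_{l=i}^{k-1}y_l\int_0^{b_k}e^{-b}\chi_{lk}(b)\,db\Bigr).
\end{equation}

Consider indices $i\leq l<k$ with $y_l>0$. Vertex $v$ is admissible for piece $l$ by~\eqref{eq:adm}, so \eqref{eq:upper} and~\eqref{eq:fine} give $b_l\geq\sigma_l(v)-\sigma_i(v)-\delta$. Also, $b_k\leq\sigma_k(v)-\sigma_i(v)$ by~\eqref{eq:lower}. It follows that $e^{-(b_k-b_l)}\geq e^{-\delta}p_k/p_l\geq p_k/p_l-\delta$, and therefore
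\[
\int_0^{b_k}e^{-b}\chi_{lk}(b)\,db=(1-e^{-b_l})\Bigl(1-\frac{p_k}{p_l}\Bigr)+e^{-b_l}\bigl(1-e^{-(b_k-b_l)}\bigr)\leq1-\frac{p_k}{p_l}+\delta.
\]
We substitute this in~\eqref{eq:second}, use $\sum_ly_l\leq1$, and add~\eqref{eq:first}. The result is
\[
(1+\delta)\,\Phi_i\geq\frac12\sum_{k=i}^{K-1}y_kp_k\bigl(c_{ik}+2\varepsilon e^{-b_k}-\delta\bigr).
\]
Since $\varepsilon e^{-b_k}\geq\varepsilon e^{-L}\geq\delta$ and $c_{ik}\leq1$, the expression in parentheses is at least $c_{ik}+\delta\geq(1+\delta)c_{ik}$. This completes the induction.
\end{proof}

\begin{lemma}\label{lem:quadratic}
If $p_0\geq\cdots\geq p_{K-1}>0$ and $y_0,\ldots,y_{K-1}\geq0$ with $\sum_ky_k\leq1$, then
\[
\sum_{l<k}y_ly_k\Bigl(p_k-\frac{p_k^2}{p_l}\Bigr)\leq\rho\sum_ky_kp_k .
\]
\end{lemma}
\begin{proof}
The left-hand side is quadratic in $y$ and the right-hand side is linear and non-negative. By scaling, it suffices to treat the case $\sum_ky_k=1$.

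Let $D=4\pi/\sqrt{27}$ and define
\[
g(x)=2e^{x/2}\sin\Bigl(\frac{\sqrt3}{2}x+\frac\pi6\Bigr)\qquad\text{for }x\in[0,D].
\]
The argument of the sine runs from $\pi/6$ to $5\pi/6$, so $g$ is positive. It satisfies
\[
g''=g'-g,\qquad g(0)=1,\qquad g'(0)=2,\qquad g(D)=-g'(D)=e^{D/2}.
\]
These relations imply the three identities
\begin{align*}
\int_0^xg(z)\,dz&=1+g(x)-g'(x),\\
\int_0^xe^{z-x}g(z)\,dz&=\tfrac13\bigl(2g(x)-g'(x)\bigr),\\
\int_x^De^{2(x-z)}g(z)\,dz&=\tfrac13\bigl(g(x)+g'(x)\bigr).
\end{align*}
To check them, multiply the second by $e^x$ and the third by $e^{-2x}$. In each case, the two sides then have the same derivative and vanish at the same endpoint. The first identity shows that $\int_0^Dg(z)\,dz=1+2e^{D/2}=1/\rho$. Subtracting twice the second from the sum of the other two, we find
\begin{equation}\label{eq:constant}
\int_0^x(1-2e^{z-x})\,g(z)\,dz+\int_x^De^{2(x-z)}g(z)\,dz=1\qquad\text{for all }x\in[0,D].
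\end{equation}

Divide $[0,D]$ into consecutive intervals $I_0,\ldots,I_{K-1}$ such that $\rho\int_{I_k}g(x)\,dx=y_k$, and let $p(x)=p_k$ for $x\in I_k$. The left-hand side of the lemma equals
\[
\rho^2\iint_{0\leq z<x\leq D}\Bigl(p(x)-\frac{p(x)^2}{p(z)}\Bigr)g(z)\,g(x)\,dz\,dx,
\]
because the integrand vanishes when $z$ and $x$ lie in the same interval. Expanding $\bigl(p(x)-e^{z-x}p(z)\bigr)^2\geq0$ and dividing by $p(z)$ gives
\[
p(x)-\frac{p(x)^2}{p(z)}\leq(1-2e^{z-x})\,p(x)+e^{2(z-x)}\,p(z).
\]
We insert this bound and exchange the names of $x$ and $z$ in its second term. By~\eqref{eq:constant}, the resulting expression equals
\[
\rho^2\int_0^Dp(x)\,g(x)\,dx=\rho\sum_ky_kp_k.\qedhere
\]
\end{proof}

Lemma~\ref{lem:induction} for $i=0$ and Lemma~\ref{lem:quadratic} together show that every vertex $v$ satisfies
\[
\mathbb E_{W\sim\mu_0}\bigl[e^{-\tau_W(v)}\bigr]\geq\frac{1-\rho-2\varepsilon}{2}\sum_{k=0}^{K-1}e^{-\sigma_k(v)}\,y_{vk}.
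\]
The distribution $\mu_0$ does not depend on~$v$. Multiplying by $w_v$ and summing over all vertices, we conclude that the expected reward under $\mu_0$ is at least $(1-\rho-2\varepsilon)/2$ times the objective value~\eqref{eq:obj}. Some walk in $\mathcal W_0$ earns at least this much, which proves Theorem~\ref{th:rounding}.
\end{proof}

Applying the theorem to the anchors on $W^\circ$ gives our main result.

\begin{corollary}\label{cor:main}
For every fixed $\varepsilon'>0$, the discounted-reward TSP has a deterministic polynomial-time approximation algorithm with ratio $2+e^{-2\pi/\sqrt{27}}+\varepsilon'$. In particular, it has a $2.3$-approximation algorithm.
\end{corollary}
\begin{proof}
The shortcut algorithm tries the fine anchor sequence of Lemma~\ref{lem:anchors}. By Proposition~\ref{prop:relax} and Theorem~\ref{th:rounding}, it earns at least $(1-\varepsilon)(1-\rho-2\varepsilon)R^\star/2$ on a uniform instance. Proposition~\ref{prop:uniform} then gives the ratio
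\[
\frac{2}{(1-3\varepsilon)(1-\varepsilon)(1-\rho-2\varepsilon)}
\]
for all instances. As $\varepsilon$ tends to zero, this ratio tends to $2/(1-\rho)=2+e^{-2\pi/\sqrt{27}}<2.2985$.
\end{proof}

\section{Discussion}\label{sec:discussion}
We have lowered the approximation ratio for the discounted-reward TSP from about $5.18$ to $2.3$, which is within $15\%$ of the ratio known for the minimum-excess path problem and for orienteering. We have not determined the best possible ratio, and it remains open whether $2+\varepsilon$ can be reached.

Our bound has two separate sources. The factor two comes from doubling the tree edges in Corollary~\ref{cor:walks}. The remainder comes from vertices that the linear program splits over several pieces. If each vertex has at most one positive variable $y_{vk}$, then the quadratic term in Lemma~\ref{lem:induction} vanishes and the ratio is arbitrarily close to two. The constant in Lemma~\ref{lem:quadratic} cannot be improved, since its proof becomes tight when the step function $p(x)$ approaches $e^{-x}$. The analysis does, however, ignore some information. If a vertex lies on two different pieces, then the optimal walk passes close to it twice, and the visits in between could be rearranged. Using this freedom may give a smaller ratio.

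Finally, the degree of the polynomial in our running time is very large, because we enumerate the anchors. Proposition~\ref{prop:shortcut} does not depend on this enumeration, and it would be useful to know whether it can be combined with a single linear program or a dynamic program to obtain a comparable guarantee in practical time.

\end{document}
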